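# Sharp limits on covariate imbalance under strict overlap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strict overlap limits how far apart the covariate means of treated and control units can be. D'Amour, Ding, Feller, Lei and Sekhon bounded this distance by operator norms of covariance matrices, and deduced that the average imbalance of $p$ weakly correlated covariates is $O(p^{-1/2})$. We give the optimal form of their theorem: two matrix inequalities are necessary and sufficient for given means and covariances to be compatible with strict overlap. We then show that the rate $p^{-1/2}$ is not optimal for independent covariates. If the covariates are $k$-wise independent within each arm, the largest possible average standardized imbalance has exact order $(kp)^{-1/2}$, for all $2\le k\le p$. We find the sharp constant as $k\to\infty$, uniformly in $p\ge k$, for every overlap bound and treatment share. For balanced designs we also find it for every fixed $k$.

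## 1 Introduction

Adjusting for more covariates can make unconfoundedness more credible, but it also makes treatment easier to predict. D'Amour et al. (2021) quantified this cost. Their main theorem shows that if the propensity score is bounded away from zero and one, then the squared distance between the treated and control means is at most a constant times the operator norm of either covariance matrix. For independent or weakly correlated covariates, the average imbalance is therefore $O(p^{-1/2})$.

We ask how much imbalance strict overlap really permits. Under the hypotheses of D'Amour et al., Theorem 1 answers this exactly, by describing all feasible means and covariance matrices. Their bound follows from averaging our two conditions. We then turn to their leading example, independent covariates, where second moments give the wrong rate. The true rate is $p^{-1}$, and $k$-wise independence interpolates between the two rates (Theorem 2). Theorems 3 and 4 identify the constants.

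The earlier argument combines the divergence bounds of Rukhin (1997) with the Cauchy–Schwarz inequality. Those divergence bounds are sharp; see Binette (2019) for refinements. The same combination appears in differential privacy (Nikolov and Tang, 2023). Nishiyama (2020, 2022) bounds several divergences in terms of means and variances, and Lei et al. (2022) develop confidence bounds on the level of overlap. To our knowledge, neither the exact moment region nor the rates under limited independence have appeared before.

Several of our tools are borrowed. The mixture representation in Lemma 1 is the one that reduces pure differential privacy to randomized response (Kairouz et al., 2017), where additivity of log likelihood ratio bounds over independent coordinates is also standard. The block norm in Theorem 2 was used by Montgomery-Smith (1990) for Rademacher sums. The duality between limited independence and low-degree polynomials goes back to Delsarte (1973). The scale $\sqrt{kp}$ is familiar from the Hamming weight of a single $k$-wise independent distribution (Tietäväinen, 1990; Bazzi, 2017; Derksen et al., 2024). We need instead two such distributions with a bounded likelihood ratio. We construct them using an inequality in the spirit of those for polynomials with a prescribed zero (Lachance et al., 1979).

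Section 2 fixes notation. Section 3 treats general covariates, Section 4 treats limited independence, and Section 5 concludes. Proofs are in the appendices.

## 2 Preliminaries

Let $T$ be a binary treatment with $\pi=P(T=1)$, and let $X=(X_1,\dots,X_p)$ be covariates with finite second moments. Write $P_t$ for the law of $X$ given $T=t$, with expectation $E_t$, mean $\mu_t$ and covariance matrix $\Sigma_t$. Put $\Delta=\mu_1-\mu_0$.

**Assumption 1 (Strict overlap).** For a constant $\eta\in(0,1/2)$, we have $\eta\le P(T=1\mid X)\le1-\eta$ almost surely.

Throughout, $\eta$ and $\pi$ are fixed with $\eta<\pi<1-\eta$, since the endpoints force $P_0=P_1$. By Bayes' rule, Assumption 1 is equivalent to
$$
aP_0\le P_1\le bP_0,\qquad a=\frac{1-\pi}{\pi}\frac{\eta}{1-\eta}<1,\qquad b=\frac{1-\pi}{\pi}\frac{1-\eta}{\eta}>1. \tag{1}
$$
We use the notation
$$
U=\log b,\qquad V=-\log a,\qquad F(u,v)=\sqrt{(e^u-1)(1-e^{-v})},
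$$
$$
B=F(U,V)^2=(b-1)(1-a),\qquad \bar F=\max\{F(U,V),F(V,U)\}.
$$
If $\pi\le1/2$, then $U\ge V$ and $\bar F=B^{1/2}$. In this notation, Theorem 1 of D'Amour et al. (2021) states that
$$
\|\Delta\|^2\le\min\Big\{B\|\Sigma_0\|_{\rm op},\ \frac{B}{ab}\|\Sigma_1\|_{\rm op}\Big\}. \tag{2}
$$

## 3 Strict Overlap Determines an Exact Moment Region

The bound (2) uses one covariance matrix at a time. The optimal bound uses both, through
$$
A_-=\frac{1-a}{a}(\Sigma_1-a\Sigma_0),\qquad A_+=\frac{b-1}{b}(b\Sigma_0-\Sigma_1).
$$

**Theorem 1.** *A population with moments $(\mu_0,\Sigma_0,\mu_1,\Sigma_1)$ satisfying Assumption 1 exists if and only if*
$$
\Delta\Delta'\preceq A_-\qquad\text{and}\qquad\Delta\Delta'\preceq A_+ . \tag{3}
$$

Thus the feasible imbalances form the intersection of two ellipsoids, and strict overlap has no other consequence for the first two moments. To recover (2), note that
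$$
B\Sigma_0=\frac{a(b-1)A_-+b(1-a)A_+}{b-a},\qquad \frac{B}{ab}\Sigma_1=\frac{(b-1)A_-+(1-a)A_+}{b-a}
$$
are convex combinations of $A_-$ and $A_+$. These identities also show that equality in (2) requires $\Delta'\Sigma_1\Delta=ab\,\Delta'\Sigma_0\Delta$. The optimal replacement for (2) is as follows.

**Corollary 1.** *Fix $\Sigma_0,\Sigma_1$ such that $A_-$ and $A_+$ are positive definite. The largest value of $\|\Delta\|^2$ compatible with Assumption 1 is*
$$
\Big[\max_{0\le t\le1}\lambda_{\min}\{tA_-^{-1}+(1-t)A_+^{-1}\}\Big]^{-1}.
$$

**Example 1 (Proportional covariances).** If $\Sigma_1=s\Sigma_0$ with $\Sigma_0$ invertible, then (3) reads
$$
\Delta'\Sigma_0^{-1}\Delta\le\min\Big\{\frac{(1-a)(s-a)}{a},\ \frac{(b-1)(b-s)}{b}\Big\}.
$$
The right side tends to zero as $s$ approaches $a$ or $b$, while the right side of (2) does not. For $s=1$, the result is strictly stronger than (2) whenever $\pi\ne1/2$.

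## 4 Strict Overlap and Independence Assumptions

### 4.1 Limited Independence Implies a Faster Rate

Assume that each covariate has positive variance $\sigma_{0j}^2$ under $P_0$, and let $\delta_j=|\Delta_j|/\sigma_{0j}$ be its standardized imbalance. For uncorrelated covariates, (2) gives $p^{-1}\sum_j\delta_j\le(B/p)^{1/2}$. This rate cannot be improved using second moments alone, by Example 1.

**Assumption 2 ($k$-wise independence).** Any $k$ of the covariates are mutually independent under $P_0$, and also under $P_1$.

For $2\le k\le p$, define
$$
M(p,k)=\sup\ \frac1p\sum_{j=1}^p\delta_j ,
$$
where the supremum is over populations satisfying Assumptions 1 and 2.

**Theorem 2.** *Let $m=\lfloor k/2\rfloor$ if $k<p$, and $m=p$ if $k=p$. Under Assumptions 1 and 2, every partition of the covariates into at most $m$ blocks $G_i$ satisfies*
$$
\sum_i\Big(\sum_{j\in G_i}\delta_j^2\Big)^{1/2}\le\bar F. \tag{4}
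$$
*Moreover, with $u_*=\min(U,V)$,*
$$
\frac{u_*e^{-6u_*/k}}{\sqrt{2kp}}\le M(p,k)\le\frac{\sqrt3\,\bar F}{\sqrt{kp}} . \tag{5}
$$
*If $\pi\le1/2$, then $M(p,p)=B^{1/2}/p$.*

For independent covariates standardized by the larger arm, the constant that D'Amour et al. obtain for the $\ell_2$ norm therefore bounds the $\ell_1$ norm. Take $\eta=0.1$, $\pi=1/2$ and $p=100$. The bound $(B/p)^{1/2}$ allows an average imbalance of $0.267$, whereas the true maximum is $0.0267$.

**Example 2 (Moving averages).** Suppose that the covariates can be split into $r$ sets, each mutually independent within both arms. Applying (4) to each set gives $p^{-1}\sum_j\delta_j\le r\bar F/p$. This covers $\mathrm{MA}(r-1)$ processes with independent innovations, for which (2) gives only $O(p^{-1/2})$.

**Remark 1.** Independence is needed in both arms. Let $P_0$ be uniform on $\{-1,1\}^p$, and let $dP_1/dP_0=1+c\operatorname{sign}(\sum_jx_j)$ with $c=\min(1-a,b-1)$. Then every $\delta_j$ is of order $p^{-1/2}$.

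### 4.2 Sharp Constants

For $0<\kappa\le1$ and $u\ge v\ge0$, define
$$
C_\kappa(u,v)=C_\kappa(v,u)=
\begin{cases}
\dfrac{u+v}{2\sqrt{\kappa(2-\kappa)}}, & u\le(3-2\kappa)v,\\[3mm]
\sqrt{v\{u-(1-\kappa)v\}/\kappa}, & u\ge(3-2\kappa)v,
\end{cases}
$$
and let
$$
\Phi_\kappa=\max_{0\le u\le U,\ 0\le v\le V}\{F(u,v)+C_\kappa(U-u,V-v)\}.
$$

**Theorem 3.** *As $k\to\infty$, uniformly in $p\ge k$,*
$$
M(p,k)=\{1+o(1)\}\,\Phi_{k/p}/p .
$$

The formula describes an asymptotically worst population. One covariate uses a part $(u,v)$ of the available log likelihood ratio range and contributes $F(u,v)$. The remainder is spread evenly over the other covariates. When $k=o(p)$, the second contribution dominates, and we obtain a closed form.

**Corollary 2.** *Let $\ell=\log\{(1-\eta)/\eta\}$ and $z=|\log\{\pi/(1-\pi)\}|$. If $k\to\infty$ and $k/p\to0$, then*
$$
\sqrt{kp}\,M(p,k)\to
\begin{cases}
\ell/\sqrt2, & z\le\ell/2,\\
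\sqrt{2z(\ell-z)}, & z\ge\ell/2 .
\end{cases}
$$

This follows from Theorem 3 because $U+V=2\ell$ and $|U-V|=2z$. In this regime the constant grows only logarithmically in $1/\eta$, while $B^{1/2}$ grows like $\eta^{-1/2}$.

For balanced designs we can also treat fixed $k$. Let $\zeta$ be standard normal. Let $\omega_m$ be the unique $\omega>0$ such that
$$
\max_{f\ne0,\ \deg f\le m}\frac{E f(\zeta+\omega)^2}{E f(\zeta)^2}=\frac{1-\eta}{\eta},
$$
where the maximum is over real polynomials.

**Theorem 4.** *If $\pi=1/2$ and $k\ge2$ is fixed, then $\sqrt p\,M(p,k)\to\omega_{\lfloor k/2\rfloor}$ as $p\to\infty$.*

A direct computation gives $\omega_1=B^{1/2}$, and (4) gives $\omega_m\le(B/m)^{1/2}$. So for balanced designs, the bound $(B/p)^{1/2}$ is asymptotically attained by 3-wise independent covariates, but not by 4-wise independent ones.

## 5 Discussion

Theorem 1 gives every restriction that strict overlap places on means and covariances. Theorems 2–4 show that independence within arms makes strict overlap much more demanding than those restrictions suggest. With mutually independent covariates, the sum of all standardized imbalances is at most a constant, however many covariates are included.

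Two questions remain open. For fixed $k$ and $\pi\ne1/2$, we have determined the order of $M(p,k)$ but not its leading constant. We also have no exact finite-$p$ formula for $M(p,k)$ other than the one for $k=p$ and $\pi\le1/2$.

## Appendix A: Proof of Theorem 1

**Lemma 1.** *Let $0<a<1<b$. Let $L_0,L_1$ be linear functionals on a space of functions containing the constants, with $L_01=L_11=1$. They are the expectations of probability measures satisfying $aP_0\le P_1\le bP_0$ if and only if*
$$
\frac{L_1-aL_0}{1-a}\qquad\text{and}\qquad\frac{bL_0-L_1}{b-1}
$$
*are the expectations of some probability measures $Q_-$ and $Q_+$.*

*Proof.* For necessity, take the same combinations of $P_0$ and $P_1$. For sufficiency, take
$$
P_0=\frac{(1-a)Q_-+(b-1)Q_+}{b-a},\qquad P_1=\frac{b(1-a)Q_-+a(b-1)Q_+}{b-a}.\qquad\square
$$

*Proof of Theorem 1.* Apply Lemma 1 to polynomials of degree at most two. The two functionals have means $\mu_0+\Delta/(1-a)$ and $\mu_0-\Delta/(b-1)$. Their covariance matrices are
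$$
\frac{a}{(1-a)^2}(A_--\Delta\Delta')\qquad\text{and}\qquad\frac{b}{(b-1)^2}(A_+-\Delta\Delta').
$$
A mean vector and a symmetric matrix are the mean and covariance of a probability measure exactly when the matrix is positive semidefinite. $\square$

*Proof of Corollary 1.* Condition (3) says that $\Delta'A_\pm^{-1}\Delta\le1$. The largest value of $\|\Delta\|^2$ is thus $1/g$, where
$$
g=\min_{\|x\|=1}\max_\pm x'A_\pm^{-1}x .
$$
Clearly $\lambda_{\min}\{tA_-^{-1}+(1-t)A_+^{-1}\}\le g$ for every $t\in[0,1]$. A lemma of Yuan (1990) states that if the maximum of two real quadratic forms is everywhere nonnegative, then some convex combination of them is positive semidefinite. Applied to $A_\pm^{-1}-gI$, it gives a $t$ attaining $g$. $\square$

## Appendix B: Strict Overlap Implies Bounded Block Imbalance

This appendix proves Theorem 2, except for the lower bound in (5).

**Lemma 2.** *Let $W$ be a function of $X$ with mean $0$ and variance $1$ under $P_0$. Let $e^u$ and $e^{-v}$ be the maximum and minimum of $E_1f^2/E_0f^2$ over nonzero affine functions $f$ of $W$. Then $u,v\ge0$, and*
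$$
|E_1W|=F(u,v),\qquad E_1W^2=e^u+e^{-v}-1 .
$$

*Proof.* Taking $f=1$ shows that $u,v\ge0$. The numbers $e^u$ and $e^{-v}$ are the eigenvalues of the Gram matrix of $(1,W)$ under $P_1$. Evaluating its characteristic polynomial at $1$ gives the first identity, and its trace gives the second. $\square$

**Lemma 3.** *If $u_i,v_i\ge0$, $\sum u_i\le U$ and $\sum v_i\le V$, then $\sum F(u_i,v_i)\le\bar F$.*

*Proof.* Since $F$ is monotone, we may assume that the sums equal $U$ and $V$. Order the terms so that $u_i-v_i$ is nonincreasing. The partial sums $s_i=\sum_{l<i}(u_l-v_l)$ then form a concave sequence, so $s_i\ge\min(0,U-V)$. We have
$$
e^U-1=\sum_ie^{\sum_{l<i}u_l}(e^{u_i}-1),\qquad 1-e^{-V}=\sum_ie^{-\sum_{l<i}v_l}(1-e^{-v_i}).
$$
By Cauchy–Schwarz, $F(U,V)\ge\sum_ie^{s_i/2}F(u_i,v_i)$. The result follows because $e^{(V-U)/2}F(U,V)=F(V,U)$. $\square$

From now on, let $Z_j=\pm(X_j-\mu_{0j})/\sigma_{0j}$, with the sign chosen so that $E_1Z_j=\delta_j$. Call a polynomial in the $Z_j$ *$k$-local* if each of its monomials involves at most $k$ variables, each to a power at most two. Under Assumption 2, its expectation in either arm can be computed as if all the covariates were independent.

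*Proof of (4).* Write $d_i=(\sum_{j\in G_i}\delta_j^2)^{1/2}$, and discard blocks with $d_i=0$. Set $W_i=\sum_{j\in G_i}\delta_jZ_j/d_i$. Then $W_i$ is standardized under $P_0$, and $E_1W_i=d_i$. Let $(u_i,v_i)$ be given by Lemma 2.

For affine $f_i$, the nonnegative polynomial $\prod_if_i(W_i)^2$ is $k$-local. Its expectation therefore factorizes over blocks in both arms. Choosing the maximizing $f_i$ and using (1) gives $\sum u_i\le U$. Choosing the minimizing $f_i$ gives $\sum v_i\le V$. Lemmas 2 and 3 now give (4). $\square$

For the upper bound in (5), take blocks of size at most $\lceil p/m\rceil$. Cauchy–Schwarz gives $\sum_j\delta_j\le\lceil p/m\rceil^{1/2}\bar F$. Also $\lceil p/m\rceil\le3p/k$, because
$$
k(p+m-1)\le(2m+1)p+(m-1)p=3mp .
$$

For $k=p$, singleton blocks give $M(p,p)\le\bar F/p$. Conversely, for $u,v>0$, consider a binary covariate with
$$
P_0(X_1=1)=\frac{1-e^{-v}}{e^u-e^{-v}},\qquad P_1(X_1=1)=e^uP_0(X_1=1). \tag{6}
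$$
Its likelihood ratio takes the values $e^u$ and $e^{-v}$, and $\delta_1=F(u,v)$. Take $(u,v)=(U,V)$, and let the other covariates be independent fair coins in both arms. This gives $M(p,p)\ge B^{1/2}/p$, which matches the upper bound when $\pi\le1/2$.

## Appendix C: Construction of Imbalanced Populations

**Proposition 1.** *Let $u,v>0$ and $1\le k\le n$. There are $k$-wise independent laws on $\{0,1\}^n$ with $e^{-v}P_0\le P_1\le e^uP_0$ and*
$$
\sum_{j=1}^n\delta_j\ge e^{-6\max(u,v)/k}\,C_{k/n}(u,v).
$$

Taking $n=p$ and $u=v=u_*$ gives the lower bound in (5).

Put $\kappa=k/n$ and $|x|=\sum_jx_j$. Let $\langle\cdot\rangle_\theta$ denote expectation for independent Bernoulli$(\theta)$ coordinates. Let $q$ be a polynomial of degree at most $k$ that is nonnegative, and not identically zero, on $\{0,1\}^n$. Define
$$
\xi=\frac{\langle q\,|x|\rangle_\theta}{n\langle q\rangle_\theta}.
$$
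The key step is to bound how far reweighting by $q$ can move $\xi$ from $\theta$.

**Lemma 4.** *If $\alpha,\beta\ge0$ satisfy $\alpha\beta=1+(1-2\theta)(\alpha-\beta)$, then*
$$
\alpha\xi+\beta(1-\xi)\ge1-\kappa .
$$

*Proof.* Let $H(y,z)=\sum_xq(x)y^{|x|}z^{n-|x|}$. A multilinear monomial of degree $s$ in $q$ contributes a multiple of $y^s(y+z)^{n-s}$. Hence $(y+z)^{n-k}$ divides $H$. Define
$$
y(w)=\theta\,\frac{1-\alpha w}{1+\alpha w},\qquad z(w)=(1-\theta)\frac{1-\beta w}{1+\beta w},\qquad \Psi(w)=\frac{H(y(w),z(w))}{H(\theta,1-\theta)} .
$$
For $\operatorname{Re}w\ge0$, we have $|y|\le\theta$ and $|z|\le1-\theta$. Since $H$ has nonnegative coefficients, $|\Psi|\le1$ there.

The hypothesis on $\alpha$ and $\beta$ says that $y(1)+z(1)=0$. So $\Psi$ vanishes to order at least $n-k$ at $w=1$, and the Schwarz lemma gives
$$
|\Psi(w)|\le\Big|\frac{1-w}{1+w}\Big|^{n-k}\qquad(\operatorname{Re}w>0).
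$$
Since $\Psi(0)=1$, letting $w\downarrow0$ gives $\Psi'(0)\le-2(n-k)$. On the other hand, $\Psi'(0)=-2n\{\alpha\xi+\beta(1-\xi)\}$. $\square$

Define continuous functions $h_\pm$ on $(0,1)$ by
$$
\begin{aligned}
&h_+=\kappa(1-\theta)+(1-\kappa)\theta,\quad h_-=\theta, && 0<\theta\le\kappa/2,\\
&h_\pm=\sqrt{\kappa(2-\kappa)\theta(1-\theta)}\pm\kappa(1/2-\theta), && \kappa/2\le\theta\le1/2,
\end{aligned}
$$
and by $h_\pm(\theta)=h_\mp(1-\theta)$ for $\theta>1/2$.

**Lemma 5.** *We have $-h_-(\theta)\le\xi-\theta\le h_+(\theta)$.*

*Proof.* Flipping all coordinates if necessary, assume $\theta\le1/2$. Replacing $q$ by $q+\varepsilon$ and passing to the limit, assume $0<\xi<1$. Put $c=1-2\theta$ and $d=\sqrt{1-c^2}$.

Lemma 4 with $(\alpha,\beta)=(0,1/c)$ gives $1-\xi\ge c(1-\kappa)$, and this inequality is trivial if $c=0$. Together with $\xi\ge0$, it proves the claim for $\theta\le\kappa/2$.

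If $\theta\ge\kappa/2$, then $c\le1-\kappa$, so $1-\xi\ge c^2$. Therefore
$$
\alpha=d\sqrt{(1-\xi)/\xi}-c,\qquad \beta=d\sqrt{\xi/(1-\xi)}+c
$$
are nonnegative, and they satisfy the hypothesis of Lemma 4. That lemma gives
$$
y:=c(1-2\xi)+2d\sqrt{\xi(1-\xi)}\ge1-\kappa .
$$
Here $y$ is the inner product of the unit vectors $(c,d)$ and $(1-2\xi,\,2\sqrt{\xi(1-\xi)})$. It follows that
$$
2(\xi-\theta)=c(1-y)\pm d\sqrt{1-y^2}.
$$
For $y\in[c,1]$, this expression is decreasing with the plus sign and increasing with the minus sign. Its extremes over $y\in[1-\kappa,1]$ therefore occur at $y=1-\kappa$, and they equal $\pm2h_\pm$. $\square$

*Proof of Proposition 1.* Let $\lambda=\log\{\theta/(1-\theta)\}$. We use three properties of $h_\pm$.

(i) The ratio $h_+/h_-$ decreases continuously from $\infty$ to $0$, and equals $3-2\kappa$ at $\theta=\kappa/2$. Substitution then gives $C_\kappa(h_+,h_-)=\sqrt{\theta(1-\theta)}$.

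(ii) We have $\max(h_+,h_-)\ge\kappa/2$. Indeed, for $\theta\le1/2$, both formulas give $h_+\ge\kappa/2$.

(iii) On each smooth piece, $|d\log h_\pm/d\lambda|\le2$. For $\theta\le\kappa/2$ this is immediate. For $\kappa/2\le\theta\le1/2$, put $r=\sqrt{\kappa(2-\kappa)\theta(1-\theta)}$. The ratio $h_-/r$ is increasing, so $h_\pm\ge r/(2-\kappa)\ge r/2$. Also $|dh_\pm/d\lambda|\le r/2+\kappa\theta(1-\theta)\le r$. The case $\theta>1/2$ is symmetric.

By (i), we can choose $\theta_0$ and $\varepsilon_0>0$ with
$$
(u,v)=n\varepsilon_0\,(h_+(\theta_0),h_-(\theta_0)).
$$
Then $C_\kappa(u,v)=n\varepsilon_0\sqrt{\theta_0(1-\theta_0)}$. By (ii), $\varepsilon_0\le2\max(u,v)/k$. Let $\varepsilon>0$ solve $\varepsilon e^{2\varepsilon}=\varepsilon_0$, and obtain $\theta_1$ from $\theta_0$ by increasing $\lambda$ by $\varepsilon$.

Since $d\log\langle q\rangle_\theta/d\lambda=n(\xi-\theta)$, Lemma 5 and (iii) give
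$$
e^{-v}\langle q\rangle_{\theta_0}\le\langle q\rangle_{\theta_1}\le e^u\langle q\rangle_{\theta_0} \tag{7}
$$
for every $q$ of degree at most $k$ that is nonnegative on the cube.

By Farkas' lemma, a linear functional on polynomials of degree at most $k$ that is nonnegative on all such $q$ is a nonnegative combination of point evaluations. So (7) and Lemma 1 produce laws with $e^{-v}P_0\le P_1\le e^uP_0$, where $P_t$ agrees with $\langle\cdot\rangle_{\theta_t}$ up to degree $k$. These laws are $k$-wise independent.

Finally, $d\theta/d\lambda=\theta(1-\theta)$, and the logarithm of this function is 1-Lipschitz in $\lambda$. Hence
$$
\sum_j\delta_j=\frac{n(\theta_1-\theta_0)}{\sqrt{\theta_0(1-\theta_0)}}\ge n\varepsilon e^{-\varepsilon}\sqrt{\theta_0(1-\theta_0)}=e^{-3\varepsilon}C_\kappa(u,v).
$$
The bound $\varepsilon\le\varepsilon_0$ completes the proof. $\square$

## Appendix D: Proof of Theorem 3

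### D.1 Properties of $C_\kappa$ and $F$

We first note that
$$
C_\kappa(u,v)=\inf_{0<t\le\kappa/2}\frac{\min\{tu+(\kappa-t)v,\ (\kappa-t)u+tv\}}{2\kappa\sqrt{t(1-t)}} . \tag{8}
$$
Indeed, for $u\ge v>0$ the numerator is $t\{u-(1-\kappa)v\}+(1-t)\kappa v$. The ratio decreases until $t=\kappa v/(u-v+2\kappa v)$, and then increases. This point is at most $\kappa/2$ exactly when $u\ge(3-2\kappa)v$, and substitution gives (8). For $v=0$, both sides vanish.

The unconstrained minimum over $t$ shows that $C_\kappa(u,v)\ge\sqrt{uv}$. By (8), $C_\kappa$ is monotone and superadditive. From its definition, $\sqrt\kappa\,C_\kappa(u,v)$ extends continuously to $[0,1]\times[0,\infty)^2$.

**Lemma 6.** *Let $u_i,v_i\ge0$ be finitely many numbers with sums $\bar u$ and $\bar v$. There are $u\in[0,\bar u]$ and $v\in[0,\bar v]$ such that*
$$
\sum_iF(u_i,v_i)\le F(u,v)+\sqrt{(\bar u-u)(\bar v-v)} .
$$

*Proof.* By induction and superadditivity of $\sqrt{uv}$, it suffices to treat two terms. Maximize their sum with $\bar u$ and $\bar v$ fixed. At a boundary maximum one term vanishes, and the claim is clear. At an interior maximum, write $x_i=e^{u_i}$ and $y_i=e^{-v_i}$.

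Suppose that $x_i+y_i\le2$ for some $i$. We have $u_i\ge2(x_i-1)/(x_i+1)$ and $v_i\ge2(1-y_i)/(1+y_i)$, while $(x_i+1)(1+y_i)\le4$. Hence $F(u_i,v_i)\le\sqrt{u_iv_i}$, and we take $(u,v)$ to be the other pair.

Suppose instead that $x_i+y_i>2$ for both $i$. The gradients of $F$ at the two points agree. Since $4F_uF_v=xy$, the points share the value $c=xy$. Moreover $4F_u^2=x(x-c)/(x-1)$, which is strictly increasing on the interval $\{x>1:x+c/x>2\}$. So the two points coincide. But at that point
$$
F_{uu}F_{vv}-F_{uv}^2=F_{uv}^2\,\frac{2(2-x-y)}{xy}<0 .
$$
The Hessian is indefinite, contradicting maximality. $\square$

Consider now any sequence with $k\to\infty$ and $p\ge k$, and put $\kappa=k/p$. Since $\Phi_\kappa\ge u_*/\sqrt{2\kappa}$, it suffices to prove that $pM(p,k)=\Phi_\kappa+o(\kappa^{-1/2})$.

### D.2 Lower Bound

Let $(u,v)$ attain $\Phi_\kappa$, and draw $X_1$ as in (6). Independently, draw the other $p-1$ covariates from Proposition 1, with parameters $(U-u,V-v)$ and independence order $k_1=\min(k,p-1)$. If either part has a zero parameter, use independent fair coins for that part.

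The resulting population satisfies Assumptions 1 and 2. The ratio of $k_1/(p-1)$ to $\kappa$ tends to one. By continuity of $\sqrt\kappa\,C_\kappa$, we obtain $\sum_j\delta_j\ge\Phi_\kappa-o(\kappa^{-1/2})$.

### D.3 Upper Bound

Take any sequence of populations satisfying Assumptions 1 and 2.

*Step 1: Removing the large covariates.* Let $(u_j,v_j)$ be given by Lemma 2 for $W=Z_j$, and put $\rho_j=E_1Z_j^2-1$. Testing (1) on products of squared affine functions shows that $\sum u_j\le U$ and $\sum v_j\le V$ over any set of at most $k$ indices. Lemma 2 gives $\delta_j+|\rho_j|=O(u_j+v_j)$.

Let $L$ consist of the $\lfloor\sqrt k\rfloor$ indices with the largest $u_j+v_j$. Define
$$
U'=U-\sum_Lu_j,\qquad V'=V-\sum_Lv_j,\qquad S=\sum_{j\notin L}\delta_j,\qquad R=\sum_{j\notin L}\rho_j .
$$
The preceding bounds and (5) give
$$
\max_{j\notin L}(\delta_j+|\rho_j|)=o(1),\qquad \sum_j|\rho_j|=O(\kappa^{-1}),\qquad S=O(\kappa^{-1/2}). \tag{9}
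$$
Also $\sum_J|\rho_j|=O(1)$ whenever $|J|\le k$.

Let $q\ge0$ be a $(k-|L|)$-local polynomial in the covariates outside $L$. Multiply it by the extremal squared affine functions of the covariates in $L$, and apply (1). This gives
$$
e^{-V'}E_0q\le E_1q\le e^{U'}E_0q. \tag{10}
$$

*Step 2: Test polynomials.* Fix $\gamma\in(0,1)$, and put $\kappa'=(1-\gamma)\kappa$ and $p'=p-|L|$. For $0<t\le\kappa'/2$, let
$$
x=2\sqrt{t(1-t)},\qquad \nu=\frac{\kappa'-2t}{1-2t}.
$$
Let $J\subset L^c$ have size at most $\nu p'$, put $N=L^c\setminus J$, and let $\epsilon\in\{-1,1\}$. Define
$$
g=\prod_{j\in J}(\sqrt t+\epsilon\sqrt{1-t}\,Z_j),\qquad f(z)=\prod_{j\in N}(\sqrt{1-t}+\epsilon z\sqrt t\,Z_j)=\sum_sz^sf_s .
$$
With $n=\lfloor(k-|L|-|J|)/2\rfloor$, the polynomial $q=g^2(\sum_{s\le n}f_s)^2$ is admissible in (10). All error terms below are uniform in $t$, $J$ and $\epsilon$.

We first show that truncation at degree $n$ is harmless. We have $|J|+2t|N|\le\kappa'p'\le(1-\gamma)k$. Hence $t|N|\le k/2$, and $n\ge t|N|+\gamma k/3$ for large $k$. Let $\|\cdot\|$ be the $L^2$ norm under the product of the marginals of either arm. On the circle $|z|=r:=1+\gamma/4$, (9) gives
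$$
\|f(z)\|^2\le\prod_N\{1+t(r^2-1)+rx\delta_j+r^2t|\rho_j|\}\le\exp\{t|N|(r^2-1)+O(1)\}.
$$
Cauchy's estimate gives $\|f_s\|\le r^{-s}\max_{|z|=r}\|f(z)\|$. Since $(r^2-1)/2-\log r\le\gamma^2/16$ and $\log r\ge\gamma/5$, it follows that
$$
\sum_{s>n}\|f_s\|=O\big(\exp\{k\gamma^2/32-k\gamma^2/15\}\big)=o(1).
$$

In the control arm, $\|f(1)\|=1$. In the treated arm, $\|f(1)\|^2=\prod_N(1+\epsilon x\delta_j+t\rho_j)$, which is bounded away from zero by (9). Therefore
$$
\begin{aligned}
\log\frac{E_1q}{E_0q}
&=\sum_N\log(1+\epsilon x\delta_j+t\rho_j)+\sum_J\log\{1+\epsilon x\delta_j+(1-t)\rho_j\}+o(1)\\
&=\epsilon xS+tR+(1-2t)\sum_J\rho_j+o(1).
\end{aligned} \tag{11}
$$
The second equality holds because the perturbations of $1$ are uniformly $o(1)$ and have bounded absolute sum.

*Step 3: Eliminating the variances.* We make two choices of $J$. The first is the empty set. The second consists of the $\lfloor\nu p'\rfloor$ indices in $L^c$ with the largest $\epsilon\rho_j$, so that $\epsilon\sum_J\rho_j\ge\nu\epsilon R-o(1)$. Since $t+(1-2t)\nu=\kappa'-t$, (10) and (11) give
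$$
xS+yR\le U'+o(1),\qquad xS-yR\le V'+o(1),\qquad y\in\{t,\kappa'-t\}.
$$
Multiply the first inequality at $y$ by $\kappa'-y$, multiply the second at $\kappa'-y$ by $y$, and add. The terms in $R$ cancel, leaving
$$
\kappa'xS\le(\kappa'-y)\{U'+o(1)\}+y\{V'+o(1)\}.
$$
By (8), $S\le C_{\kappa'}(U'+o(1),V'+o(1))$. As $\gamma$ is arbitrary, uniform continuity of $\sqrt\kappa\,C_\kappa$ on compact sets gives
$$
S\le C_\kappa(U',V')+o(\kappa^{-1/2}).
$$

Finally, apply Lemma 6 to $\sum_L\delta_j=\sum_LF(u_j,v_j)$. Bound the resulting square root by $C_\kappa$, and use superadditivity. For some $(u,v)\in[0,U]\times[0,V]$, this yields
$$
\sum_j\delta_j\le F(u,v)+C_\kappa(U-u,V-v)+o(\kappa^{-1/2})\le\Phi_\kappa+o(\kappa^{-1/2}).\qquad\square
$$

## Appendix E: Proof of Theorem 4

Here $a=1/b$, $b=(1-\eta)/\eta$ and $m=\lfloor k/2\rfloor$. In the orthonormal Hermite basis, the shift $f\mapsto f(\cdot+\omega)$ has the upper triangular matrix
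$$
K(\omega)_{sl}=\sqrt{\frac{l!}{s!}}\ \frac{\omega^{l-s}}{(l-s)!},\qquad 0\le s\le l\le m .
$$
By the Perron–Frobenius theorem applied to $K'K$, the norm $\|K(\omega)\|_{\rm op}$ increases strictly from $1$ to $\infty$ on $\omega\ge0$. Thus $\omega_m$ is well defined, by $\|K(\omega_m)\|_{\rm op}^2=b$. The inverse $K(\omega)^{-1}=K(-\omega)$ is conjugate to $K(\omega)$ by $\operatorname{diag}((-1)^s)$, so it has the same norm.

*Upper bound.* By (4), $\sum_j\delta_j^2\le B$. Discarding the covariates with $\delta_j>p^{-1/4}$ therefore changes $\sum_j\delta_j$ by at most $Bp^{1/4}$. Let $\delta$ be the vector of remaining imbalances. By Cauchy–Schwarz, it suffices to show that every positive subsequential limit $\omega$ of $\|\delta\|$ is at most $\omega_m$.

Put $w_j=\delta_j/\|\delta\|$, so that $\max_jw_j\to0$. Let $r_j^2=\operatorname{var}_{P_1}(Z_j)$, which lies in $[a,b]$ by Theorem 1. Pass to a subsequence along which $\sum_jw_j^2r_j^2\to r^2$, with $r>0$. Write $\mathsf e_l$ for the elementary symmetric polynomials. For $c\in\mathbb R^{m+1}$, let
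$$
f=\sum_{l\le m}c_l\sqrt{l!}\ \mathsf e_l\big((w_jZ_j)_j\big).
$$
Then $f^2$ is $k$-local. We use the fact that $\mathsf e_l(y)\to\tau^l/l!$ whenever $y_j\ge0$, $\max_jy_j\to0$ and $\sum_jy_j\to\tau$. It gives $E_0f^2\to\|c\|^2$.

Under $P_1$, write $Z_j=\delta_j+r_j\tilde Z_j$ with $\tilde Z_j$ standardized. For $|I|=s\le m$, the coefficient of $\prod_{j\in I}w_jr_j\tilde Z_j$ in $f$ converges to $\sqrt{s!}\,(K(\omega)c)_s$, uniformly in $I$. Hence
$$
E_1f^2\to\|DK(\omega)c\|^2,\qquad D=\operatorname{diag}(1,r,\dots,r^m).
$$
By (1), both $DK(\omega)$ and its inverse have squared norm at most $b$. If $r\ge1$, then $\|K(\omega)\|_{\rm op}\le\|DK(\omega)\|_{\rm op}$. If $r\le1$, then $\|K(\omega)^{-1}\|_{\rm op}\le\|K(\omega)^{-1}D^{-1}\|_{\rm op}$. In either case $\omega\le\omega_m$.

*Lower bound.* Fix $0<\omega<\omega_m$, and take $\theta_0=1/2$ and $\theta_1=(1+\omega/\sqrt p)/2$. We claim that (7) holds with $n=p$ and $u=v=\log b$ for all large $p$. The argument following (7) then gives a population with $\delta_j=\omega/\sqrt p$ for every $j$.

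Suppose that the claim fails for infinitely many $p$. Averaging over permutations of the coordinates, we may take each violating $q$ to be a univariate polynomial of degree at most $k$ in $(2|x|-p)/\sqrt p$. Normalize its coefficient vector and pass to a subsequential limit $q_*\ne0$.

The lattices become dense in $\mathbb R$, so $q_*\ge0$ on $\mathbb R$. Thus $q_*$ is a sum of squares of polynomials of degree at most $m$. Convergence of moments in the central limit theorem gives
$$
\frac{Eq_*(\zeta+\omega)}{Eq_*(\zeta)}\notin(1/b,\,b).
$$
This contradicts $\|K(\pm\omega)\|_{\rm op}^2<b$. $\square$
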